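\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Fixed Rings of the $q$-Division Ring by Comparing Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fryer showed that the $q$-division ring $k_q(x,y)$ is isomorphic to its fixed ring under
any finite subgroup of $SL_2(\mathbb{Z})$, and under a certain non-monomial involution.
We give a short proof, in which the generators of the fixed ring appear as the coefficients
of a single linear relation between monomials. It needs no computer algebra and no
description of the invariants of the quantum torus, and it is valid over every field and
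for every non-zero $q$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a scalar $q\in k^{\times}$. The \textit{$q$-division ring}
$D=k_q(x,y)$ is the division ring of fractions of the quantum plane
$k\langle x,y\rangle/(xy-qyx)$. It is one of the rings in Artin's conjectural birational
classification of non-commutative surfaces \cite{Artin,SV}, and its fixed rings under
finite groups provide natural tests of that conjecture.

Alev and Dumas \cite{AD1} treated finite groups $G$ of automorphisms of the quantum plane:
in characteristic zero, with $q$ not a root of unity, the fixed ring is a $q^{|G|}$-division
ring. Stafford and Van den Bergh \cite[\S13.6]{SV} found that for the involution
$x\mapsto x^{-1}$, $y\mapsto y^{-1}$ the parameter does not change. Fryer extended this
as follows.

\begin{theorem}[{\cite{F1}, \cite[Theorem~1.3.3]{F2}}]\label{fryer}
Let $k$ have characteristic zero.
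\begin{enumerate}[(i)]
\item The fixed ring of the involution $x\mapsto (y^{-1}-q^{-1}y)x^{-1}$,
$y\mapsto -y^{-1}$ is isomorphic to $D$.
\item Assume that $k$ contains a primitive cube root of unity, a square root of $q$ and a
cube root of $q$. Then $D^G\cong D$ for every finite subgroup $G$ of $SL_2(\mathbb{Z})$,
acting on $D$ by monomial automorphisms.
\end{enumerate}
\end{theorem}

In Fryer's proof, (i) is obtained by expanding products of non-commutative fractions and
applying the theory of quadratic extensions of division rings. The hardest case of (ii) is
that of order 3. There the generators were found by computer, and the proof that they
generate uses Baudry's generators for the invariants of the quantum torus together with an
identity checked in Magma. Our aim is to give a simpler proof, which also removes the
hypotheses on $k$.

\begin{theorem}[Theorem~\ref{involution}, Theorem~\ref{monomial}]\label{main}
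Let $k$ be any field and $q\in k^{\times}$.
\begin{enumerate}[(i)]
\item Let $\beta\in k^{\times}$, and let $\lambda,\mu\in k$ be not both zero. The involution
\[\varphi:\ x\mapsto \big(\lambda+\mu(y+q\beta y^{-1})\big)x^{-1},\quad y\mapsto\beta y^{-1}\]
satisfies $D^{\varphi}\cong D$ as $k$-algebras.
\item Let $G$ be a finite group of monomial automorphisms of $D$ whose elements have
distinct matrices (Definition~\ref{def:monomial}). Then $D^G\cong D$ as $k$-algebras.
\end{enumerate}
\end{theorem}

Theorem~\ref{fryer}(i) is the case $(\beta,\lambda,\mu)=(-1,0,-q^{-1})$, and the groups in
Theorem~\ref{fryer}(ii) are among those in Theorem~\ref{main}(ii).

The method is to regard $D$ as a right vector space over the fixed ring, with a basis of
monomials, and to expand one more monomial in this basis. Combining the expansion with its
images under the group gives an identity in which we can compare coefficients. This one
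comparison produces both the $q$-commutation relation and the formulas needed for
generation, and we never have to write the generators as fractions in $x$ and $y$. We
carry this out for order 2 in \S\ref{s:involution} and for order 3 in \S\ref{s:monomial};
orders 4 and 6 then follow in a few lines.

Several ingredients come from earlier work. Up to the choice of basis, our generators in
order 2 are those of \cite{SV} and \cite{F1}, and Fryer records the expansion of $x$ in
terms of them in the course of her proof. Futorny and Hartwig \cite{FH} also use the
coefficients of such expansions as invariants, for symmetric groups acting on products of
quantum planes. The passage from a quantum Weyl relation to a $q$-commuting pair is taken
from \cite{AD2}, and the reduction of orders 4 and 6 to orders 2 and 3 follows \cite{F1}.
The embeddings of generalized double affine Hecke algebras into $2\times2$ and $3\times3$
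matrices over quantum tori in \cite{DM} are related in spirit. What we add is the choice of
generators in order 3, and the derivation of relations and generation by comparing
coefficients. None of the results just cited is assumed below.

\section{Notation and two lemmas}\label{s:notation}

All homomorphisms are $k$-linear, and all vector spaces over subrings of $D$ are
\textit{right} vector spaces. The fixed ring of an automorphism $\gamma$ is denoted by
$D^{\gamma}$.

For a division subalgebra $E\subseteq D$, we write $E=k_q(u,v)$ to mean that $E$ is generated
as a division algebra by non-zero elements $u$, $v$ such that $uv=qvu$ and the monomials
$u^iv^j$ are linearly independent over $k$. In this case $x\mapsto u$, $y\mapsto v$ defines
an isomorphism $D\to E$, so anything proved for $(D,x,y)$ also holds for $(E,u,v)$.

Grade the quantum plane by $\deg x=2$ and $\deg y=1$, and extend the degree to $D$ by
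$\deg(rs^{-1})=\deg r-\deg s$, with $\deg 0=-\infty$. As usual,
$\deg(rs)=\deg r+\deg s$ and $\deg(r+s)\leq\max(\deg r,\deg s)$, with equality if
$\deg r\neq\deg s$. We use this only to see that certain elements are non-zero or
independent.

The first lemma is the standard non-commutative form of Artin's lemma.

\begin{lemma}\label{artin}
If $\gamma$ is an automorphism of $D$ with $\gamma^n=1$, then $D$ has dimension at most $n$
over $D^{\gamma}$.
\end{lemma}

\begin{proof}
Given $d_0,\dots,d_n\in D$, the $n$ equations $\sum_j\gamma^i(d_j)a_j=0$ $(0\leq i<n)$ have a
non-zero solution $(a_j)\in D^{n+1}$. Choose one with the fewest non-zero entries, and scale
it on the right so that one entry is $1$. Then $(\gamma(a_j)-a_j)$ is a solution with fewer
non-zero entries, so every $a_j$ lies in $D^{\gamma}$. The equation with $i=0$ is now a
linear dependence over $D^\gamma$.
\end{proof}

The second lemma is our test for generation.

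\begin{lemma}\label{test}
Let $E\subseteq D$ be a division subalgebra, and let $e_1=1,e_2,\dots,e_n$ be a basis of $D$
over $E$. Let $u,v\in E^{\times}$ satisfy $uv=qvu$, let $R$ be the division algebra they
generate, and put $M=\sum_i e_iR$. If $xM\subseteq M$ and $yM\subseteq M$, then
$E=k_q(u,v)$.
\end{lemma}

\begin{proof}
The set $\{d\in D: dM\subseteq M\}$ is a subalgebra containing $x$ and $y$. It is closed under
inverting non-zero elements, because an injective $R$-linear map from the finite-dimensional
space $M$ to itself is surjective. It is therefore all of $D$, and since $1\in M$ we get
$M=D$. Writing an element of $E$ as $\sum_i e_ir_i$ with $r_i\in R$ and comparing
coefficients of $e_1$, we see that $E=R$.

Suppose that the $u^iv^j$ are dependent, and take a relation $\sum c_{ij}u^iv^j=0$ with the
fewest terms. It has at least two terms, and after multiplying by powers of $u$ and $v$ we
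may assume $c_{00}\neq0$. Conjugating by $u$ or by $v$ and subtracting gives a shorter
relation, so $q^i=q^j=1$ whenever $c_{ij}\neq0$. This is already a contradiction unless $q$
is a root of unity.

If $q$ has finite order $N$, the relation shows that the central subfield $L=k(u^N,v^N)$ of
$R$ has transcendence degree at most $1$ over $k$. The $L$-span of the $u^iv^j$ with
$0\leq i,j<N$ is a finite-dimensional domain over $L$, so it equals $R$. Hence $D$ is
finite-dimensional over $L$. As $x^N$ and $y^N$ are central in $D$, it follows that
$L(x^N,y^N)$ is a finite field extension of $L$. This is impossible, since $x^N$ and $y^N$ are
algebraically independent over $k$.
\end{proof}

\section{A family of involutions and their fixed rings}\label{s:involution}

Let $\beta$, $\lambda$, $\mu$ be as in Theorem~\ref{main}(i). Put
$f(y)=\lambda+\mu(y+q\beta y^{-1})$ and define
\begin{equation}\label{eq:phi}
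\varphi:\ x\mapsto f(y)x^{-1},\quad y\mapsto\beta y^{-1}.
\end{equation}
These images $q$-commute, so $\varphi$ is an automorphism of the skew Laurent ring
$k(y)[x^{\pm1}]$ and hence of $D$. Since $f(\beta y^{-1})=f(qy)$, we have
$\varphi^2(x)=f(qy)\,x\,f(y)^{-1}=x$, and $\varphi$ has order 2.

The element $y$ is not fixed, so $1,y$ is a basis of $D$ over $D^{\varphi}$ by
Lemma~\ref{artin}. Define $g,h,w\in D^{\varphi}$ by
\begin{equation}\label{eq:gh}
x=g+yh,\qquad w=y+\beta y^{-1}.
\end{equation}
Applying $\varphi$ to the first equation gives
\begin{equation}\label{eq:phix}
\varphi(x)=g+\beta y^{-1}h=(g+wh)-yh.
\end{equation}

\begin{theorem}\label{involution}
We have $D^{\varphi}=k_q(hg-q\mu,\,h)$, and so $D^{\varphi}\cong D$. If $\mu=0$, then also
$D^{\varphi}=k_q(g,h)$ and
\begin{equation}\label{eq:mu0}
(g+wh)g=\lambda-q^{-1}\beta h^2.
\end{equation}
\end{theorem}

\begin{proof}
We expand both sides of $x\varphi(x)=f(qy)$ in the basis $1,y$. Using
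$xy^{-1}=q^{-1}y^{-1}x$ and $\beta y^{-1}=w-y$,
\begin{align*}
x\varphi(x)&=(g+yh)g+q^{-1}\beta y^{-1}(g+yh)h\\
&=\big(g^2+q^{-1}\beta h^2+q^{-1}wgh\big)+y\big(hg-q^{-1}gh\big),\\
f(qy)&=(\lambda+\mu w)+y\,(q-1)\mu.
\end{align*}
Put $p=hg-q\mu$. Comparing the coefficients of $y$, and then those of $1$, gives
\begin{equation}\label{eq:p}
p=q^{-1}gh-\mu,\qquad wp=\lambda-g^2-q^{-1}\beta h^2.
\end{equation}
In particular $qhp=hgh-q\mu h=ph$.

Next, $\deg\varphi(x)\leq-1$. From $x-\varphi(x)=(y-\beta y^{-1})h$ we get $\deg h=1$, and
then $\varphi(x)=g+\beta y^{-1}h$ forces $\deg g=0$. Hence $\deg p=1$, and $g$, $h$, $p$ are
non-zero.

The division algebra $R$ generated by $p$ and $h$ contains $g=h^{-1}(p+q\mu)$, so by
\eqref{eq:p} it contains $w$. Let $M=R+yR$. Since $y^2=yw-\beta$, we have $yM\subseteq M$.
Since $x\in M$ and $xy=qyx\in yM$, we also have $xM\subseteq M$. Lemma~\ref{test} now gives
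$D^{\varphi}=k_q(p,h)$.

When $\mu=0$, \eqref{eq:p} becomes $gh=qhg$ and \eqref{eq:mu0}. As $g$ and $h$ also generate
$R$, Lemma~\ref{test} applies to this pair too.
\end{proof}

\section{Fixed rings of monomial automorphisms}\label{s:monomial}

\begin{definition}\label{def:monomial}
An automorphism $\gamma$ of $D$ is \textit{monomial} if there is a matrix
$A\in SL_2(\mathbb{Z})$ such that $\gamma$ sends each monomial $x^iy^j$ to a scalar multiple
of the monomial with exponent vector $A\binom{i}{j}$. We call $A$ the \textit{matrix} of
$\gamma$.
\end{definition}

The action of $SL_2(\mathbb{Z})$ in \cite{F1,F2} corresponds to one particular choice of the
scalars, made using a square root of $q$. We allow any choice.

Let $G\neq1$ be a finite group of monomial automorphisms with distinct matrices. We recall
why $G$ has a generator of one of the forms in Table~\ref{forms}, after a monomial change of
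variables (compare \cite[\S1.10.1]{Lorenz}). The matrices preserve a Euclidean inner product,
so they form a cyclic group of rotations; let $\gamma$ be a generator and $A$ its matrix. If
$|G|=2$ then $A=-I$, which gives the first row. Otherwise let $e$ be a shortest non-zero
vector in $\mathbb{Z}^2$. Then $e$ and $Ae$ are non-proportional shortest vectors of a plane
lattice, so they form a basis. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, we may assume
$\det(e,Ae)=1$. If $X$ is a monomial with exponent $e$ and $Y=\gamma(X)$, then $D=k_q(X,Y)$.
Finally $A^2e=tAe-e$, where $t=\operatorname{tr}A\in\{-1,0,1\}$, so
$\gamma(Y)=\kappa Y^tX^{-1}$ for some $\kappa\in k^{\times}$.

\begin{table}[h]
\centering
\begin{tabular}{c|rl}
Order & \multicolumn{2}{c}{Generator}\\ \hline
2 & $\tau:$ & $x\mapsto\lambda x^{-1},\ y\mapsto\beta y^{-1}$\\
3 & $\sigma:$ & $x\mapsto y,\ y\mapsto\kappa y^{-1}x^{-1}$\\
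4 & $\rho:$ & $x\mapsto y,\ y\mapsto\kappa x^{-1}$\\
6 & $\eta:$ & $x\mapsto y,\ y\mapsto\kappa yx^{-1}$
\end{tabular}
\medskip
\caption{Normal forms, with $\beta,\lambda,\kappa\in k^{\times}$ arbitrary.}\label{forms}
\end{table}

The map $\tau$ is the case $\mu=0$ of Theorem~\ref{involution}, so we begin with $\sigma$.

\begin{proposition}\label{order3}
For every $\kappa\in k^{\times}$ we have $D^{\sigma}\cong D$.
\end{proposition}

\begin{proof}
Let $E=D^{\sigma}$ and $z=\kappa y^{-1}x^{-1}$. Then $\sigma$ permutes
$x\mapsto y\mapsto z\mapsto x$, so $\theta=x+y+z$ lies in $E$. We also have
\begin{equation}\label{eq:products}
xy=\kappa z^{-1},\qquad xz=q^{-1}\kappa y^{-1}.
\end{equation}

For $d\in D\setminus E$, put
$\delta(d)=\deg\big(\sigma(d)-\sigma^2(d)\big)-\deg\big(d-\sigma(d)\big)$. This is unchanged
when $d$ is replaced by $r+ds$ with $r\in E$ and $s\in E^{\times}$. Since $x,y,z$ have degrees
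$2,1,-3$, we find
\[\delta(y)=1,\qquad\delta(z)=0,\qquad\delta(x^{-1})=4.\]
Hence $z\notin E+yE$, while $x^{-1}$ lies in neither $E+yE$ nor $E+zE$. By
Lemma~\ref{artin}, $1,y,z$ is a basis of $D$ over $E$, and there are $a,b,c\in E$ with
$b,c\neq0$ such that
\begin{equation}\label{eq:abc}
x^{-1}=a+yb+zc,\qquad y^{-1}=a+zb+xc,\qquad z^{-1}=a+xb+yc.
\end{equation}
Here the first equation defines $a,b,c$, and the others are its images under $\sigma$ and
$\sigma^2$. We will show that $E=k_q(b,c)$.

Multiply the first equation on the left by $\kappa^{-1}x$, use \eqref{eq:products}, and
substitute the other two:
\begin{align*}
\kappa^{-1}&=\kappa^{-1}xa+z^{-1}b+q^{-1}y^{-1}c\\
&=a(b+q^{-1}c)+x\big(\kappa^{-1}a+b^2+q^{-1}c^2\big)+y\,cb+z\,q^{-1}bc.
\end{align*}
Now put $x=\theta-y-z$ and compare coefficients. Those of $y$ and $z$ give
\begin{equation}\label{eq:bc}
cb=\kappa^{-1}a+b^2+q^{-1}c^2=q^{-1}bc,
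\end{equation}
and then that of $1$ gives
\begin{equation}\label{eq:theta}
\theta\,cb=\kappa^{-1}-a(b+q^{-1}c).
\end{equation}
Thus $bc=qcb$. The division algebra $R$ generated by $b$ and $c$ contains $a$ by
\eqref{eq:bc}, and so it contains $\theta$ by \eqref{eq:theta}.

It follows that $M=R+yR+zR$ contains $x$, and hence $\sigma(M)=M$. By \eqref{eq:abc} it also
contains $y^{-1}$ and $z^{-1}$, so \eqref{eq:products} shows that $xM\subseteq M$. Applying
$\sigma$ gives $yM\subseteq M$, and Lemma~\ref{test} completes the proof.
\end{proof}

In the two remaining cases a power of the generator has the form $\tau$. The generator
preserves $D^{\tau}=k_q(g,h)$, and we find its action there by applying it to $x=g+yh$.

\begin{proposition}\label{order4}
For every $\kappa\in k^{\times}$ we have $D^{\rho}\cong D$.
\end{proposition}

\begin{proof}
The map $\rho^2$ is \eqref{eq:phi} with $\beta=\lambda=\kappa$ and $\mu=0$, so
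$D^{\rho^2}=k_q(g,h)$. Applying $\rho$ to $x=g+yh$ and using \eqref{eq:phix},
\[y=\rho(g)+\kappa x^{-1}\rho(h)=\rho(g)+(g+wh-yh)\rho(h).\]
Comparing coefficients gives $\rho(h)=-h^{-1}$ and $\rho(g)=(g+wh)h^{-1}$. By \eqref{eq:mu0},
\[\rho(g)=\kappa(1-q^{-1}h^2)g^{-1}h^{-1}=-\kappa(h-qh^{-1})g^{-1}.\]
So $\rho$ acts on $k_q(g,h)$ as the involution \eqref{eq:phi} with parameters
$(\beta,\lambda,\mu)=(-1,0,-\kappa)$, and Theorem~\ref{involution} gives
$D^{\rho}=k_q(g,h)^{\rho}\cong D$.
\end{proof}

\begin{proposition}\label{order6}
For every $\kappa\in k^{\times}$ we have $D^{\eta}\cong D$.
\end{proposition}

\begin{proof}
The map $\eta^3$ is \eqref{eq:phi} with $\beta=\lambda=q\kappa^2$ and $\mu=0$, so
$D^{\eta^3}=k_q(g,h)$. Multiplying \eqref{eq:phix} on the left by $\beta^{-1}y$ gives
$yx^{-1}=h+\beta^{-1}yg$. Applying $\eta$ to $x=g+yh$ therefore yields
\[y=\eta(g)+\kappa(h+\beta^{-1}yg)\eta(h).\]
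Comparing coefficients gives $\eta(h)=q\kappa g^{-1}$ and $\eta(g)=-\beta hg^{-1}$. Put $u=h$
and $v=q\kappa g^{-1}$. Then $D^{\eta^3}=k_q(u,v)$, and
\[\eta(u)=v,\qquad\eta(v)=-\kappa^{-1}gh^{-1}=-qv^{-1}u^{-1}.\]
This is the map $\sigma$ with scalar $-q$, so $D^{\eta}=k_q(u,v)^{\eta}\cong D$ by
Proposition~\ref{order3}.
\end{proof}

\begin{theorem}\label{monomial}
If $G$ is a finite group of monomial automorphisms of $D$ with distinct matrices, then
$D^G\cong D$ as $k$-algebras.
\end{theorem}

\begin{proof}
We may assume that $G$ is generated by one of the maps in Table~\ref{forms}. These are covered
by Theorem~\ref{involution} and Propositions~\ref{order3}, \ref{order4} and \ref{order6}.
\end{proof}

Together with Theorem~\ref{involution}, this proves Theorem~\ref{main}.

\section{An open question}

Fryer conjectures in \cite[\S3.4]{F2} that $D^{\pi}\cong D$ also holds for the order 5
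automorphism $\pi:x\mapsto y$, $y\mapsto x^{-1}(y+q^{-1})$. We have not settled this, but the
proofs above suggest a place to look.

\begin{question}
Is there a linear relation over $D^{\pi}$, among six suitably chosen elements of $D$, whose
coefficients supply a $q$-commuting pair of generators for $D^{\pi}$?
\end{question}

\end{document}
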